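\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\PP}{\mathsf{P}}

\begin{document}

\begin{center}
{\large\bf A short proof of the Nourdin--Peccati theorem on\\[2pt]
weighted power variations of iterated Brownian motion}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:} Nourdin and Peccati found the limits, in the
sense of finite dimensional distributions, of the weighted power variations of
iterated Brownian motion. We give a short and elementary proof of their
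theorem. A variance computation compares the crossing numbers of the inner
Brownian motion with its occupation times. Once the inner motion is frozen, one
Taylor expansion of a conditional characteristic function yields the limit, for
even and odd powers together. The argument needs no Wiener chaos, no block
approximation and no moment estimate for local times. It applies to every weight
of class ${\rm C}^2$.}

\section{Introduction and main result}

Let $X$ be a two-sided Brownian motion and $Y$ an independent one-sided Brownian
motion, both issued from $0$. The \textsl{iterated Brownian motion}
$Z_t=X_{Y_t}$, $t\geq0$, was introduced under this name by Burdzy \cite{Burdzy}.
It is self-similar of order $\frac14$ and is not a semimartingale. Khoshnevisan
and Lewis \cite{KL} built a stochastic calculus for $Z$ by sampling it when $Y$
moves from one point of a fine grid to another. Power variations along these
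random times are central to their theory.

For $n\geq1$, let $h=2^{-n/2}$, and define
\[
T_0=0,\qquad T_k=\inf\{s>T_{k-1}:\ |Y_s-Y_{T_{k-1}}|=h\},\quad k\geq1 .
\]
Thus $(Y_{T_k})_{k\geq0}$ is a simple random walk on $h\Z$. We usually omit the
index $n$ from quantities attached to this grid. Let $G$ be a standard Gaussian
variable and $\mu_q=E[G^q]$. For $f:\R\to\R$, an integer $\kappa\geq2$ and
$t\in[0,1]$, put $N=N(t)=\lfloor 2^nt\rfloor$ and consider the \textsl{weighted
power variation}
\[
V_n^{(\kappa)}(f,t)=\sum_{k=1}^{N}\frac{f(Z_{T_{k-1}})+f(Z_{T_k})}{2}
\Big[(Z_{T_k}-Z_{T_{k-1}})^\kappa-\mu_\kappa h^{\kappa/2}\Big].
\]

As in \cite[Lemmas 2.4 and 2.5]{KL}, one starts by grouping the terms according
to the cell of the grid that the walk crosses. It is convenient to number the
cells \textsl{outwards}:
\[
I_1=[0,h],\quad I_2=[-h,0],\quad I_3=[h,2h],\quad I_4=[-2h,-h],\quad\ldots
\]
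Let $a_j$ be the endpoint of $I_j$ nearer to $0$, let $b_j$ be the other one,
and set
\[
\xi_j=\frac{X_{b_j}-X_{a_j}}{\sqrt h},\qquad
\bar f_j=\frac{f(X_{a_j})+f(X_{b_j})}{2}.
\]
The $\xi_j$ are independent copies of $G$, and $X_{a_j}$ is a function of
$\xi_1,\ldots,\xi_{j-1}$. Among the first $N$ steps of the walk, let $U_j$ count
those from $a_j$ to $b_j$, and $D_j$ those from $b_j$ to $a_j$. Write $J(y)$ for
the closed interval with endpoints $0$ and $y$.

\begin{lemma}\label{L:cells}
One has $U_j-D_j=\1_{\{I_j\subset J(Y_{T_N})\}}$ and
\[
V_n^{(\kappa)}(f,t)=h^{\kappa/2}\sum_{j\geq1}\bar f_j\,
(\xi_j^\kappa-\mu_\kappa)\big(U_j+(-1)^\kappa D_j\big).
\]
\end{lemma}

\begin{proof}
The crossings of $I_j$ alternate in direction, beginning with an outward one.
This gives the first identity. An outward crossing contributes
$h^{\kappa/2}\bar f_j(\xi_j^\kappa-\mu_\kappa)$ to the variation. An inward one
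contributes $(-1)^\kappa$ times as much, since $\mu_\kappa=0$ for odd $\kappa$.
\end{proof}

For $f\equiv1$, the limits were found in \cite{KL}. They are multiples of the
Brownian motion in random scenery of Kesten and Spitzer \cite{KS} when
$\kappa=2,4$, and of an iterated Brownian motion when $\kappa=3$. The general
case is the main result of Nourdin and Peccati \cite[Theorem 1.2]{NP}, which we
now state. Let $L_t^z$ be the local time of $Y$, let $B$ be a two-sided Brownian
motion independent of $(X,Y)$, and let $d^\circ$ denote Stratonovich
integration. For $y<0$, an integral $\int_0^y$ is understood as the integral
over $[0,|y|]$ for the reflected motions $z\mapsto X_{-z}$ and $z\mapsto B_{-z}$.

\begin{theorem}\label{T:main}
Let $f\in{\rm C}^2(\R)$ and let $\kappa\geq2$ be an integer. As $n\to\infty$,
the following convergences hold for the finite dimensional distributions, the
indices being $x\in\R$ and $t\in[0,1]$.
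\begin{enumerate}
\item For even $\kappa$,
\[
\Big\{X_x,\,2^{(\kappa-3)\frac n4}V_n^{(\kappa)}(f,t)\Big\}\longrightarrow
\Big\{X_x,\,\sqrt{\mu_{2\kappa}-\mu_\kappa^2}\int_\R f(X_z)L_t^z\,dB_z\Big\}.
\]
\item For odd $\kappa$,
\[
\Big\{X_x,\,2^{(\kappa-1)\frac n4}V_n^{(\kappa)}(f,t)\Big\}\longrightarrow
\Big\{X_x,\int_0^{Y_t}\!f(X_z)\Big(\mu_{\kappa+1}\,d^\circ X_z
+\sqrt{\mu_{2\kappa}-\mu_{\kappa+1}^2}\,dB_z\Big)\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item In \cite{NP}, $f'$ and $f''$ are assumed bounded. We do not need this.
Our proof also gives the convergence conditionally on $Y$. We do not discuss
tightness, nor the signed variations of \cite[Theorem 1.4]{NP}.

\item The proof in \cite{NP} expands the powers into Hermite polynomials and
applies the Peccati--Tudor theorem \cite{PT}. It then inserts the weights through
three block approximations, each with its own iterated limit. It also imports
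four local time estimates from \cite{KL}, and uses a further moment bound to
replace $Y_{T_N}$ by $Y_t$ when $\kappa$ is odd. Zeineddine \cite{Zei} and
Nualart and Zeineddine \cite{NZ} later treated the case where $X$ is a fractional
Brownian motion, using block approximations and Malliavin calculus. The results
of \cite{Zei} include Part~1 for smooth bounded weights with bounded derivatives,
again by way of the estimates of \cite{KL}.

\item Two observations let us dispense with these steps. First, the crossing
numbers only have to converge in $L^2(\R)$. This is easy if one compares them
with the occupation times of the cells, instead of the values of the local time.
Second, the characteristic function can be computed cell by cell with all the
weights left in place. Besides elementary probability, we use only textbook facts
about Brownian motion (see \cite{RY}): the strong Markov property, the first two
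moments of the exit time from an interval, It\^o's formula, and the fact that
$z\mapsto L_t^z$ is a continuous, compactly supported density of the occupation
measure of $Y$ on $[0,t]$.

\item The ingredients have classical sources. Proposition \ref{P:clt} is a stable
martingale limit theorem of the kind proved in great generality by Jacod
\cite{Jacod}. We prove it by the compensated exponential method familiar from the
martingale central limit theorem \cite{Brown,HH}. The reduction to compactly
supported $f$ is standard, and appears for instance in \cite{NZ}. The
approximation of local time by crossing numbers goes back to L\'evy, and is known
in much sharper forms than Proposition \ref{P:cross}; see \cite{Kh,KL,OS}. For
random walks in random scenery, Dombry and Guillotin-Plantard \cite{DG} likewise
separate the $L^p$ convergence of local times from the convergence of the
scenery. What we contribute is a short route to Theorem \ref{T:main} in which
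none of these results has to be quoted.
\end{enumerate}
\end{remark}

Section \ref{S:prel} contains the limit theorem for $X$. In Section
\ref{S:proof} we study the crossings of $Y$ and deduce Theorem \ref{T:main}.

\section{Preliminaries}\label{S:prel}

This section involves only $X$. Fix $f\in{\rm C}^2(\R)$ and a polynomial $\PP$
such that
\begin{equation}\label{orth}
E[\PP(G)]=E[G\,\PP(G)]=0,
\end{equation}
and put $\sigma^2=E[\PP(G)^2]$. A \textsl{step function of order $n$} is a
compactly supported function $w$ with a constant value $w_j$ on the interior of
each cell $I_j$. For such a function, set
\[
M_n(w)=\sqrt h\,\sum_{j\geq1}w_j\,\bar f_j\,\PP(\xi_j).
\]

\begin{proposition}\label{P:clt}
For each $n$, let $g_n$ be a deterministic step function of order $n$. Suppose
that the $g_n$ vanish outside a fixed interval $[-A,A]$ and converge in $L^2(\R)$
to a bounded function $g$. Then, for every bounded complex
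$\sigma(X)$-measurable variable $\zeta$,
\begin{equation}\label{stable}
E\big[\zeta\,e^{iM_n(g_n)}\big]\longrightarrow E\big[\zeta\,e^{-Q}\big],
\qquad\mbox{where}\quad Q=\frac{\sigma^2}{2}\int_\R f(X_z)^2g(z)^2\,dz .
\end{equation}
\end{proposition}

\begin{proof}
Changing $f$ outside $[-R,R]$ alters each of the two expectations by at most
$2\|\zeta\|_\infty P(\max_{|z|\leq A}|X_z|>R)$, which tends to $0$ as
$R\to\infty$. We may therefore assume that $f$ has compact support. In
particular, $Q$ is bounded.

It suffices to prove that, for every finite real linear combination
$\Lambda=\sum_r\lambda_rX_{x_r}$,
\begin{equation}\label{goal}
E\big[e^{iM_n(g_n)+Q}\,e^{i\Lambda}\big]\longrightarrow
e^{-E[\Lambda^2]/2}=E\big[e^{i\Lambda}\big].
\end{equation}
Indeed, the $e^{i\Lambda}$ span a dense subspace of $L^2(\sigma(X))$: by
uniqueness of Fourier transforms, a variable orthogonal to all of them has zero
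conditional expectation given any finitely many values of $X$, and so it
vanishes. Since the variables $e^{iM_n(g_n)+Q}$ are uniformly bounded,
(\ref{goal}) shows that they converge weakly to $1$ in $L^2(\sigma(X))$. Testing
against $\zeta e^{-Q}$ gives (\ref{stable}).

\smallskip
To prove (\ref{goal}), enlarge $A$ so that all $|x_r|\leq A$, and let
$I_1,\ldots,I_m$ be the cells contained in $[-A,A]$. Rounding each $x_r$ towards
$0$ to a point of $h\Z$ turns $\Lambda$ into
\[
\Lambda_n=\sqrt h\sum_{j\leq m}u_j\xi_j,\qquad
u_j=\sum_r\lambda_r\1_{\{I_j\subset J(x_r)\}},
\]
and $\Lambda_n\to\Lambda$ in $L^2$. For $j\leq m$, define
\[
\Delta_j=\sqrt h\,\big(g_{n,j}\bar f_j\PP(\xi_j)+u_j\xi_j\big),\qquad
q_j=\frac h2\big(\sigma^2g_{n,j}^2f(X_{a_j})^2+u_j^2\big).
\]
Then $\sum_j\Delta_j=M_n(g_n)+\Lambda_n$. Since $g_n^2\to g^2$ in $L^1(\R)$ and
$f(X)$ is uniformly continuous on $[-A,A]$, we also have, almost surely,
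\begin{equation}\label{variance}
\sum_{j\leq m}q_j=\frac{\sigma^2}2\sum_{j\leq m}f(X_{a_j})^2\int_{I_j}g_n^2
+\frac12E[\Lambda_n^2]\longrightarrow Q+\frac12E[\Lambda^2].
\end{equation}
The errors will be measured by $\rho_j=\sqrt h\,(1+|g_{n,j}|)$. The sum
$\sum_{j\leq m}\rho_j^2\leq4A+2\|g_n\|_2^2$ is bounded, and
$\max_j\rho_j\leq\sqrt h\,(1+\|g\|_\infty)+\|g_n-g\|_2\to0$. Hence
$\sum_{j\leq m}\rho_j^3\to0$. Below, the constants in $O(\cdot)$ are
deterministic and independent of $n$ and $j$.

By Taylor's formula,
$\bar f_j=f(X_{a_j})+\frac12\sqrt h\,f'(X_{a_j})\xi_j+O(h\xi_j^2)$. Therefore
\[
\Delta_j=\sqrt h\,\big(g_{n,j}f(X_{a_j})\PP(\xi_j)+u_j\xi_j\big)
+\frac h2\,g_{n,j}f'(X_{a_j})\,\xi_j\PP(\xi_j)
+O\big(\rho_j^3\,\xi_j^2|\PP(\xi_j)|\big).
\]
The three terms are bounded by $\rho_j$, $\rho_j^2$ and $\rho_j^3$ respectively,
times a fixed polynomial in $|\xi_j|$. Let $E_j$ denote conditional expectation
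given $\xi_1,\ldots,\xi_{j-1}$. By (\ref{orth}), the first two terms are centered
under $E_j$, and the first has conditional variance $2q_j$. It follows that
\[
E_j[\Delta_j]=O(\rho_j^3),\qquad E_j[\Delta_j^2]=2q_j+O(\rho_j^3),\qquad
E_j\big[|\Delta_j|^3\big]=O(\rho_j^3).
\]
Now $q_j=O(\rho_j^2)$ is a function of $\xi_1,\ldots,\xi_{j-1}$, and
$|e^{ix}-1-ix+x^2/2|\leq|x|^3/6$. Thus
\[
E_j\big[e^{i\Delta_j+q_j}\big]=e^{q_j}\big(1-q_j+O(\rho_j^3)\big)=1+O(\rho_j^3).
\]
The variables $\Pi_k=\exp\sum_{j\leq k}(i\Delta_j+q_j)$, $0\leq k\leq m$, are
bounded uniformly in $k$ and $n$, because $\sum_jq_j=O(1)$. Telescoping, we get
\[
E[\Pi_m]-1=\sum_{j\leq m}E\Big[\Pi_{j-1}\big(E_j[e^{i\Delta_j+q_j}]-1\big)\Big]
=O\Big(\sum_{j\leq m}\rho_j^3\Big)\longrightarrow0 .
\]
Since $\Pi_m=\exp\big(iM_n(g_n)+i\Lambda_n+\sum_jq_j\big)$, relation (\ref{goal})
follows from (\ref{variance}) and $\Lambda_n\to\Lambda$, by bounded convergence.
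\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We need one fact about $Y$. Let $\ell_{n,t}$ be the step function of order $n$
whose value on $I_j$ is $h(U_j+D_j)$, and write $L_t$ for the function
$z\mapsto L_t^z$.

\begin{proposition}\label{P:cross}
Fix $t\in[0,1]$. Almost surely, $T_N\to t$ and $\ell_{n,t}\to L_t$ in $L^2(\R)$.
\end{proposition}

\begin{proof}
The durations $\tau_k=T_k-T_{k-1}$ are independent copies of $h^2\tau$, where
$\tau$ is the exit time of Brownian motion from $(-1,1)$. Recall that $E[\tau]=1$
and $E[\tau^2]<\infty$. Since $N\leq h^{-2}$ and $|t-Nh^2|\leq h^2$,
\begin{equation}\label{clock}
E\big[(T_N-t)^2\big]=Nh^4\,{\rm Var}(\tau)+(t-Nh^2)^2=O(h^2).
\end{equation}
Let $A_j(s)$ be the time that $Y$ spends in $I_j$ up to time $s$, and put
\[
d_{k,j}=A_j(T_k)-A_j(T_{k-1})
-h^2\,\1_{\{\text{the $k$th step crosses }I_j\}} .
\]
During the $k$th step, $Y$ stays in the two cells adjacent to $Y_{T_{k-1}}$.
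Condition on the past of $Y$ at time $T_{k-1}$. By the strong Markov property and
symmetry, each of these two cells is occupied for a mean time $h^2/2$ and is
crossed with probability $1/2$. So, for each $j$, the $d_{k,j}$ are martingale
differences in $k$. Moreover, $\sum_j|d_{k,j}|\leq\tau_k+h^2$. By orthogonality,
\[
E\sum_j\big(A_j(T_N)-h^2(U_j+D_j)\big)^2=\sum_{k\leq N}E\sum_jd_{k,j}^2
\leq Nh^4E\big[(\tau+1)^2\big]=O(h^2).
\]
The same bound $O(h^2)$ holds with $A_j(t)$ in place of $A_j(T_N)$, by
(\ref{clock}) and the identity $\sum_j|A_j(t)-A_j(T_N)|=|t-T_N|$. Hence, if
$\bar L_{n,t}$ is the step function equal to $A_j(t)/h$ on $I_j$,
\begin{equation}\label{occ}
E\|\bar L_{n,t}-\ell_{n,t}\|_2^2
=\frac1h\,E\sum_j\big(A_j(t)-h^2(U_j+D_j)\big)^2=O(h).
\end{equation}
The bounds (\ref{clock}) and (\ref{occ}) are summable in $n$, so $T_N\to t$ and
$\|\bar L_{n,t}-\ell_{n,t}\|_2\to0$ almost surely. Finally, $A_j(t)/h$ is the
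average of $L_t$ over $I_j$. Since $L_t$ is continuous with compact support,
$\bar L_{n,t}\to L_t$ in $L^2(\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $W_n(t)$ be the normalized variation in the statement, and $W(t)$ its
announced limit. For either parity of $\kappa$, the polynomial
\[
\PP(x)=x^\kappa-\mu_\kappa-\mu_{\kappa+1}x
\]
satisfies (\ref{orth}), with
$\sigma^2=\mu_{2\kappa}-\mu_\kappa^2-\mu_{\kappa+1}^2$. Recall that one of
$\mu_\kappa$ and $\mu_{\kappa+1}$ is zero. Set
\[
(w_{n,t},\,w_t)=
\begin{cases}
(\ell_{n,t},\ L_t)&\text{if $\kappa$ is even},\\
(\1_{J(Y_{T_N})},\ \1_{J(Y_t)})&\text{if $\kappa$ is odd}.
\end{cases}
\]
The normalizing factors are $h^{(3-\kappa)/2}$ and $h^{(1-\kappa)/2}$
respectively. In both cases, Lemma \ref{L:cells} therefore reads
\begin{equation}\label{split}
W_n(t)=M_n(w_{n,t})+\mu_{\kappa+1}R_n(t),\qquad
R_n(t)=\sum_{I_j\subset J(Y_{T_N})}\bar f_j\,(X_{b_j}-X_{a_j}).
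\end{equation}

Fix $t_1,\ldots,t_p\in[0,1]$ and $\theta_1,\ldots,\theta_p\in\R$. Freeze a path
of $Y$ for which Proposition \ref{P:cross} holds at every $t_r$, and denote by
$E_X$ the expectation over the independent process $X$. The times $T_{N(t_r)}$
are bounded in $n$, so the walks stay up to these times in one interval $[-A,A]$.
Consequently, the functions
\[
g_n=\sum_r\theta_rw_{n,t_r},\qquad g=\sum_r\theta_rw_{t_r}
\]
satisfy the assumptions of Proposition \ref{P:clt}. (For odd $\kappa$, the
convergence in $L^2(\R)$ is just $Y_{T_{N(t_r)}}\to Y_{t_r}$.)

Next, let $F(x)=\int_0^xf(v)\,dv$ and $t\in\{t_1,\ldots,t_p\}$. The increments
$F(X_{b_j})-F(X_{a_j})$ over the cells $I_j\subset J(Y_{T_N})$ add up to
$F(Z_{T_N})$. The error bound for the trapezoidal rule gives
\[
|R_n(t)-F(Z_{T_N})|\leq\frac1{12}\max_{|z|\leq A}|f''(X_z)|\;
\sum_{I_j\subset[-A,A]}h^{3/2}|\xi_j|^3 .
\]
The last sum has mean $O(\sqrt h)$, so $R_n(t)\to F(Z_t)$ in probability.

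Let $\Lambda$ be a finite real linear combination of values of $X$. Use
(\ref{split}), and apply Proposition \ref{P:clt} with
$\zeta=\exp\big(i\Lambda+i\mu_{\kappa+1}\sum_r\theta_rF(Z_{t_r})\big)$. We obtain
\begin{equation}\label{final}
E_X\exp\Big(i\Lambda+i\sum_r\theta_rW_n(t_r)\Big)\longrightarrow
E_X\big[\zeta\,e^{-Q}\big].
\end{equation}
On the other hand, It\^o's formula gives
$\int_0^yf(X_z)\,d^\circ X_z=F(X_y)$ for all $y\in\R$. Given $(X,Y)$, the
variable $\sum_r\theta_rW(t_r)$ is thus Gaussian, with mean
$\mu_{\kappa+1}\sum_r\theta_rF(Z_{t_r})$ and variance
$\sigma^2\int_\R f(X_z)^2g(z)^2dz=2Q$. So the limit in (\ref{final}) equals
$E\big[\exp\big(i\Lambda+i\sum_r\theta_rW(t_r)\big)\,\big|\,Y\big]$. Integrating
(\ref{final}) over $Y$, by bounded convergence, shows that the joint
characteristic functions converge. This proves both parts of the theorem.
\end{proof}

\end{document}
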